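\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\cwd}{\mathrm{cwd}}
\newcommand{\lcwd}{\mathrm{lcwd}}
\newcommand{\rwd}{\mathrm{rwd}}
\newcommand{\Ga}{\mathcal{G}_{\alpha}}
\newcommand{\Pa}{\mathcal{P}^{\alpha}}

\title{Continuum many minimal classes of unbounded clique-width\\ above every class of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar graphs form the only minimal minor-closed class of unbounded tree-width. For clique-width and hereditary classes there is no such uniqueness: Collins, Foniok, Korpelainen, Lozin and Zamaraev found infinitely many minimal classes, and Brignall and Cocks found uncountably many. We prove that \emph{every} class of graphs of bounded clique-width is contained in continuum many minimal hereditary classes of unbounded clique-width, and that the analogous statement holds for linear clique-width. In both statements the hypothesis is also necessary. We further show that a minimal class of unbounded clique-width need not be minimal for linear clique-width, that it can have unbounded twin-width, and that its clique-width can grow arbitrarily slowly or faster than any prescribed sublinear function.
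\end{abstract}

\section{Introduction}

Many problems that are hard on general graphs can be solved efficiently on graphs of bounded clique-width \cite{CMR00}, and so it is of interest to locate the border between bounded and unbounded clique-width. For tree-width the corresponding border is known exactly: a minor-closed class has unbounded tree-width if and only if it contains all planar graphs \cite{RS86}. Clique-width is monotone under induced subgraphs rather than minors. The role of the planar graphs is therefore played by the \emph{minimal hereditary classes of unbounded clique-width}, in which forbidding any one further graph makes the clique-width bounded.

The first two such classes, bipartite permutation graphs and unit interval graphs, are due to Lozin \cite{Lozin}. Atminas, Brignall, Lozin and Stacho \cite{ABLS} added examples with finitely many minimal forbidden induced subgraphs. Collins, Foniok, Korpelainen, Lozin and Zamaraev \cite{CFKLZ} proved that infinitely many classes are minimal for both clique-width and linear clique-width. Brignall and Cocks improved ``infinitely many'' to ``uncountably many'' \cite{BC22}, and then placed all these examples in one framework \cite{BC23}. One known example lies outside that framework: the class of power graphs, introduced by Lozin, Razgon and Zamaraev \cite{LRZ} and shown to be minimal by Dawar and Sankaran \cite{DS}.

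These results show that minimal classes are numerous, but they leave open how much a minimal class can contain. For instance, in the minimal classes of \cite{BC23} every proper hereditary subclass has bounded linear clique-width, so none of them contains all cographs. By definition, a proper hereditary subclass of a minimal class has bounded clique-width. We prove that this is the only restriction:
\begin{quote}
\emph{Every class of bounded clique-width is contained in $2^{\aleph_0}$ minimal hereditary classes of unbounded clique-width. If it has bounded linear clique-width, then these classes can be chosen to be minimal for linear clique-width as well.}
\end{quote}
The counting theorems of \cite{CFKLZ} and \cite{BC22} correspond to the case where the given class is empty. Our construction also yields minimal classes with properties that, as far as we know, have not been observed before. Some are not minimal for linear clique-width, some have unbounded twin-width, and some contain $n$-vertex graphs of clique-width almost linear in $n$.

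The construction is modelled on the power graphs of \cite{LRZ}. There the vertices of a path are coloured, each colour class is turned into a clique, and a short subpath contains at most one vertex of a rare colour. This last property underlies the proofs of well-quasi-orderability in \cite{LRZ} and of minimality in \cite{DS}, and we use it in the same way. Complete connections between sets of vertices, called bonds, and almost periodic words appear in \cite{BC23} and in \cite{CFKLZ,BC22}, respectively. The new ingredients are two. We let the colours be the vertices of an arbitrary graph of bounded clique-width, which stores the given class. We also arrange the colours along the path so that they encode subdivisions of all graphs.

Section~\ref{sec:pre} collects the definitions and the known results we need. In Section~\ref{sec:minimal} we construct a family of classes containing a given class and prove that all of them are minimal. In Section~\ref{sec:more} we vary the parameters of the construction to count these classes and to obtain further properties. Section~\ref{sec:conclusion} states the main theorem in full and lists some open problems.

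\section{Preliminaries}
\label{sec:pre}

Graphs are simple, and all members of graph classes are finite. We write $G[S]$ for the subgraph of $G$ induced by $S$. A class is \emph{hereditary} if it contains all induced subgraphs of its members.

The \emph{clique-width} $\cwd(G)$ is the least number of labels in an expression that builds $G$ from the following operations \cite{CER93}:
\begin{itemize}
\item $c(v)$, which creates a vertex $v$ with label $c$;
\item $\oplus$, the disjoint union;
\item $\eta_{c,d}$ with $c\ne d$, which joins all vertices labelled $c$ to all vertices labelled $d$;
\item $\rho_{c\to d}$, which changes the label $c$ to $d$.
\end{itemize}
An expression is \emph{linear} if every union adds a single newly created vertex. Allowing only linear expressions defines the \emph{linear clique-width} $\lcwd(G)\ge \cwd(G)$. Neither parameter increases when we pass to an induced subgraph. The clique-width of a disjoint union is the maximum over its parts. The linear clique-width of a disjoint union exceeds the maximum over its parts by at most one, since finished parts can be given a spare label.

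A hereditary class is \emph{minimal of unbounded clique-width} if its clique-width is unbounded, while that of each proper hereditary subclass is bounded. The definition for linear clique-width is analogous. For a class $X$, we denote by $\cwd_X(n)$ the largest clique-width of a graph in $X$ with at most $n$ vertices.

\medskip
Our lower bounds use rank-width. The \emph{cut-rank} of a bipartition of $V(G)$ is the rank over $GF(2)$ of the adjacency matrix between its two sides. In a tree of maximum degree at most three with leaf set $V(G)$, every edge defines a bipartition of $V(G)$. The \emph{rank-width} $\rwd(G)$ is the minimum, over all such trees, of the largest cut-rank defined by an edge. Oum and Seymour \cite{OS} proved that $\rwd(G)\le\cwd(G)$.

Oum \cite{Oum} proved that rank-width does not increase under vertex deletion or under \emph{local complementation}, which complements the subgraph induced by the neighbourhood of a vertex. A subdivision of an edge is undone by local complementation at the new vertex followed by its deletion. Hence
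\begin{equation}\label{eq:sub}
\rwd(F')\ge \rwd(F)\quad\text{for every subdivision $F'$ of $F$.}
\end{equation}

Lee, Lee and Oum \cite{LLO} proved that for each $c>1$ the random graph $G(N,c/N)$ asymptotically almost surely has rank-width at least $\delta N$, where $\delta=\delta(c)>0$. Taking $c=2$, and decreasing $\delta$ to cover small $N$, we obtain the following.

\begin{lemma}\label{lem:random}
There is a constant $\delta>0$ such that for every $N\ge1$ some graph with $N$ vertices and at most $2N$ edges has rank-width at least $\delta N-1$.
\end{lemma}

Finally, a \emph{factor} of a word is a subword formed by consecutive letters. We write $|w|$ for the length of a finite word $w$, and $w^m$ for $w$ repeated $m$ times. Our alphabets are infinite.

\section{Minimal classes containing a given class}
\label{sec:minimal}

Throughout this section and the next, $Y$ is a class of graphs of clique-width at most $k$, where $k\ge2$. We may assume that $Y$ contains $K_1$. We list its non-empty members as $Y_1,Y_2,\ldots$, with repetitions if $Y$ is finite. We define in turn an alphabet, a word over this alphabet, and an infinite graph.

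\paragraph{The alphabet.}
The letters are the vertices of a graph $B$, which is the disjoint union of finite graphs $B_0,B_1,\ldots$. We write
\[
T_j=V(B_0)\cup\cdots\cup V(B_j)\qquad\text{and}\qquad t_j=|T_j|.
\]
Let $B_0=K_1$. For $j\ge1$, use Lemma~\ref{lem:random} to fix a graph $F_j$ with
\begin{equation}\label{eq:Fj}
\rwd(F_j)\ge 2t_{j-1}+k+4,
\end{equation}
and put $N_j=|V(F_j)|$. Let $B_j$ be the disjoint union of $Y_j$ and of $N_j$ independent edges $x_{j,a}y_{j,a}$, $1\le a\le N_j$. Note that $N_j\ge t_{j-1}\ge j$.

Every finite induced subgraph of $B$ has clique-width at most $k$. If $Y$ has bounded linear clique-width, then so do the finite induced subgraphs of $B$.

\paragraph{The word.}
The word depends on two sequences of integers $(r_j)_{j\ge1}$ and $(m_j)_{j\ge1}$ such that
\[
0\le r_j<j,\qquad r_j\to\infty,\qquad m_j\ge1.
\]
In this section they are otherwise arbitrary. Let $w_0$ consist of the only letter of $B_0$. For $j\ge1$, the \emph{blocks of level $j$} are
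\begin{itemize}
\item the single letters of $B_j$, and
\item the words $x_{j,a}\,w_{r_j}\,x_{j,b}$ with $1\le a<b\le N_j$.
\end{itemize}
List them as $s_1,\ldots,s_h$, in an order fixed in advance, and put
\[
u_j=w_{j-1}\,s_1\,w_{j-1}\,s_2\cdots w_{j-1}\,s_h\,w_{j-1},\qquad w_j=(u_j)^{m_j}.
\]
The letters occurring in $w_j$ are exactly those of $T_j$, and $w_{j-1}$ is a proper prefix of $w_j$. Let $\alpha=\alpha_1\alpha_2\ldots$ be the infinite word having every $w_j$ as a prefix.

\paragraph{The graph.}
The graph $\Pa$ has vertices $v_1,v_2,\ldots$. The vertex $v_{2i-1}$ \emph{carries} the letter $\alpha_i$, and vertices with even indices carry no letter. There are two kinds of edges:
\begin{itemize}
\item the \emph{path edges} $v_iv_{i+1}$, $i\ge1$;
\item the \emph{bonds}, which join two vertices whenever they carry letters adjacent in $B$.
\end{itemize}
By parity, no edge is of both kinds. An occurrence $\alpha_p\ldots\alpha_q$ of a factor $w$ \emph{occupies} the vertices $v_{2p-1},v_{2p},\ldots,v_{2q-1}$. Up to isomorphism, the graph they induce depends only on $w$, and we denote it by $P(w)$.

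Let $\Ga$ be the class of finite induced subgraphs of $\Pa$. It is hereditary, and each of its members is an induced subgraph of some $P(w_i)$. Choosing one vertex carrying each letter of $Y_j$, we obtain an induced copy of $Y_j$. Thus $Y\subseteq\Ga$.

\subsection{Unboundedness of clique-width}
\label{sec:unbounded}

Let $F$ be a graph with vertex set $\{1,\ldots,N\}$, and let $w$ be a finite word. We define a graph $F(w)$ in two steps. First, replace each edge $ab$ with $a<b$ by a path with $2|w|+3$ internal vertices, numbered from $a$ to $b$. The internal vertices with numbers $3,5,\ldots,2|w|+1$ carry the letters of $w$, in order. Second, join every two vertices that carry letters adjacent in $B$.

\begin{lemma}\label{lem:lower}
Let $F$ be a graph with vertex set $\{1,\ldots,N\}$.
\begin{itemize}
\item[{\rm (1)}] For every $i$, we have $\cwd(F(w_i))\ge\rwd(F)-t_i$.
\item[{\rm (2)}] If $N\le N_j$, then $F(w_{r_j})\in\Ga$.
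\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $F'$ be the subdivision of $F$ obtained in the first step. The edges added in the second step are not edges of $F'$. Hence the adjacency matrix of $F(w_i)$ is the sum of that of $F'$ and a matrix $M$ describing the added edges. A row of $M$ is zero if its vertex carries no letter, and is otherwise determined by that letter. So $M$ has rank at most $t_i$, and the cut-ranks of any bipartition in the two graphs differ by at most $t_i$. By \eqref{eq:sub},
\[
\cwd(F(w_i))\ge\rwd(F(w_i))\ge\rwd(F')-t_i\ge\rwd(F)-t_i.
\]

(2) Consider the prefix $u_j$ of $\alpha$. For each vertex $a$ of $F$, select the vertex occupied by the one-letter block $y_{j,a}$. For each edge $ab$ of $F$ with $a<b$, select the $2|w_{r_j}|+3$ vertices occupied by the block $x_{j,a}w_{r_j}x_{j,b}$.

Distinct blocks are separated by copies of $w_{j-1}$, so no path edge joins them. The bonds between selected vertices are of two types. Those of the first type join the vertex carrying $y_{j,a}$ to the vertices carrying $x_{j,a}$. Together with the path edges, they form the required subdivision of $F$. Those of the second type join vertices carrying adjacent letters of $T_{r_j}$, and they are exactly the edges added in the second step. There are no other bonds, because $r_j<j$ and no edge of $B$ leaves $B_j$.
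\end{proof}

\begin{lemma}\label{lem:unbounded}
For every $j\ge1$, the graph $F_j(w_{r_j})$ belongs to $\Ga$ and has clique-width at least $t_{j-1}+k+4$. In particular, the clique-width of $\Ga$ is unbounded.
\end{lemma}

\begin{proof}
Combine Lemma~\ref{lem:lower} with \eqref{eq:Fj} and the inequality $t_{r_j}\le t_{j-1}$.
\end{proof}

\subsection{Minimality of the classes $\Ga$}
\label{sec:min}

We begin with a property of the word $\alpha$. Say that an index $J$ is \emph{suitable for $i$} if $J\ge i$ and $r_j\ge i$ for all $j>J$. Since $r_j\to\infty$, every $i$ has a suitable index. Once $J$ is fixed, we call a letter \emph{high} if it does not belong to $T_J$, and a vertex \emph{high} if it carries a high letter.

\begin{lemma}\label{lem:word}
Let $J$ be suitable for $i$. Then
\begin{itemize}
\item[{\rm (1)}] between any two occurrences of high letters in $\alpha$ there is an occurrence of $w_i$;
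\item[{\rm (2)}] every factor of $\alpha$ of length $2|w_J|$ has $w_i$ as a factor.
\end{itemize}
\end{lemma}

\begin{proof}
Call the words $w_i,w_{i+1},\ldots,w_J$ \emph{pieces}. Every piece begins with $w_i$, has length at most $|w_J|$, and contains no high letter. Call a word \emph{good} if it is a concatenation of pieces with at most one high letter inserted between each two consecutive pieces.

We claim that $w_j$ is good for all $j\ge i$. This is clear for $j\le J$. For $j>J$, both $w_{j-1}$ and $w_{r_j}$ are good by induction, since $i\le r_j\le j-1$. The word $w_j$ is a concatenation of copies of these two words, with at most one letter of $B_j$ between consecutive copies. Hence it is good too.

Every factor of $\alpha$ lies in some $w_j$ with $j\ge i$. In a good word any two high letters are separated by a piece, which proves (1). In a factor of length $2|w_J|$, some piece starts at one of the first $|w_J|+1$ positions. The prefix $w_i$ of this piece lies within the factor, which proves (2).
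\end{proof}

A \emph{run} of a finite set $S\subseteq V(\Pa)$ is a maximal subset of $S$ of the form $\{v_p,v_{p+1},\ldots,v_q\}$. The next lemma shows that a set whose runs contain at most one high vertex each is almost as easy to build as $B$ itself.

\begin{lemma}\label{lem:upper}
Fix $J\ge0$, and let $S$ be a finite set of vertices of $\Pa$ each run of which contains at most one high vertex. Let $C$ be the subgraph of $B$ induced by the high letters carried by vertices of $S$. Then
\[
\cwd(\Pa[S])\le\cwd(C)+t_J+3\qquad\text{and}\qquad \lcwd(\Pa[S])\le\lcwd(C)+t_J+3,
\]
where the empty graph has width $0$.
\end{lemma}

\begin{proof}
Let $\tau$ be an expression defining $C$. We introduce $t_J+3$ labels not used in $\tau$: a label $d_x$ for each $x\in T_J$, a label $d$, and two working labels $p$ and $q$.

We first describe how to \emph{insert a run with target $c$}, where $c$ is a label of $\tau$. The \emph{resting label} of a vertex of the run is $d$ if the vertex carries no letter, $d_x$ if it carries $x\in T_J$, and $c$ if it is high. We go through the run from left to right and do the following for each vertex $v$.
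\begin{enumerate}
\item Add $v$ to the current graph with label $p$.
\item If $v$ has a predecessor in the run, then this is the only vertex labelled $q$. Apply $\eta_{p,q}$, and change $q$ to the resting label of the predecessor.
\item Apply $\rho_{p\to q}$.
\end{enumerate}
At the end, we change $q$ to the resting label of the last vertex. An insertion creates exactly the path edges of the run, adds vertices one at a time, and leaves $p$ and $q$ unused. A run with no high vertex needs no target.

Now we modify $\tau$. Wherever $\tau$ creates a vertex $x$ with label $c$, we instead insert, one after another and with target $c$, all runs whose high vertex carries $x$. By hypothesis, every run containing a high vertex is inserted exactly once. After these insertions, the operations of $\tau$ treat all vertices carrying $x$ as they originally treated $x$, and they do not affect vertices that are not high. Therefore they create exactly the bonds between high vertices.

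Next, we insert the runs with no high vertex. Finally, we apply $\eta_{d_x,d_y}$ for every edge $xy$ of $B[T_J]$. No edge of $B$ joins $T_J$ to a high letter, so all bonds are now present, and the resulting graph is $\Pa[S]$. If $\tau$ is linear, then we perform each insertion directly on the graph built so far, and the new expression is linear as well.
\end{proof}

\begin{theorem}\label{thm:min}
The class $\Ga$ contains $Y$ and is a minimal hereditary class of unbounded clique-width. If $Y$ has bounded linear clique-width, then $\Ga$ is also a minimal hereditary class of unbounded linear clique-width.
\end{theorem}

\begin{proof}
We have seen that $Y\subseteq\Ga$. By Lemma~\ref{lem:unbounded}, both parameters are unbounded in $\Ga$.

Let $X$ be a proper hereditary subclass of $\Ga$. Every graph of $\Ga$ is an induced subgraph of some $P(w_i)$, so there is an $i$ with $P(w_i)\notin X$. Fix $J$ suitable for $i$, and let $\Pa[S]$ be any graph in $X$. If a run of $S$ contained two high vertices, then by Lemma~\ref{lem:word}(1) it would contain all vertices occupied by an occurrence of $w_i$. This is impossible, as $P(w_i)\notin X$.

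Hence Lemma~\ref{lem:upper} applies and gives $\cwd(\Pa[S])\le k+t_J+3$, a bound independent of $S$. If $Y$ has linear clique-width at most $\ell$, where $\ell\ge2$, then every finite induced subgraph of $B$ has linear clique-width at most $\ell+1$. The same lemma then gives $\lcwd(\Pa[S])\le \ell+t_J+4$.
\end{proof}

\section{More properties of the minimal classes}
\label{sec:more}

We now keep $Y$ and $B$ fixed and vary the sequences $(r_j)$ and $(m_j)$. By Theorem~\ref{thm:min}, every choice gives a minimal class containing $Y$. Note that the numbers $t_j$ and $N_j$ do not depend on these sequences, and that $w_j$ depends only on their first $j$ terms.

\subsection{The number of classes}

We distinguish the classes by the clique-width of their small members.

\begin{lemma}\label{lem:small}
Suppose that $r_j=j-1$ for all $j$. If $n\le|w_i|$, then $\cwd_{\Ga}(n)\le k+t_i+3$.
\end{lemma}

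\begin{proof}
The index $J=i$ is suitable for $i$. By Lemma~\ref{lem:word}(1), a run with two high vertices has more than $|w_i|$ vertices. So Lemma~\ref{lem:upper} applies to every set of at most $n$ vertices.
\end{proof}

\begin{lemma}\label{lem:many}
There are $2^{\aleph_0}$ pairwise distinct classes of the form $\Ga$.
\end{lemma}

\begin{proof}
Let $r_j=j-1$ for all $j$. Given an infinite binary sequence $\sigma$, we choose the numbers $m_j$ recursively. Once $m_1,\ldots,m_{j-1}$ are known, so is the word $u_j$. Let $n_j$ be the number of vertices of $F_{j+1}(u_j)$, and put
\[
m_j=1\ \text{ if }\sigma_j=0,\qquad m_j=n_j\ \text{ if }\sigma_j=1.
\]
Denote the resulting class by $X_\sigma$.

Suppose that $\sigma$ and $\sigma'$ first differ at position $j$, with $\sigma_j=0$ and $\sigma'_j=1$. Then $u_j$ and $n_j$ are the same for both sequences. For $\sigma$ we have $w_j=u_j$. By Lemma~\ref{lem:unbounded}, the class $X_\sigma$ contains $F_{j+1}(u_j)$, which has $n_j$ vertices and clique-width at least $t_j+k+4$. For $\sigma'$ we have $|w_j|\ge n_j$. By Lemma~\ref{lem:small}, every graph in $X_{\sigma'}$ with $n_j$ vertices has clique-width at most $t_j+k+3$. Thus $X_\sigma\ne X_{\sigma'}$.
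\end{proof}

\subsection{Growth of clique-width, and twin-width}

Large values of $m_j$ make the clique-width grow slowly.

\begin{theorem}\label{thm:slow}
Let $g(n)\to\infty$. Then $Y$ is contained in a minimal hereditary class $X$ of unbounded clique-width such that $\cwd_X(n)\le g(n)$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $r_j=j-1$, and choose each $m_j$ so large that $g(n)\ge k+t_{j+1}+3$ for all $n>|w_j|$. Given $n>|w_1|$, take $j$ with $|w_j|<n\le|w_{j+1}|$. By Lemma~\ref{lem:small}, $\cwd_{\Ga}(n)\le k+t_{j+1}+3\le g(n)$.
\end{proof}

A slowly growing sequence $(r_j)$ has the opposite effect. It can even make the class have unbounded \emph{twin-width}, a parameter introduced in \cite{BKTW} which is bounded on every class of bounded clique-width, and also on planar graphs. We need only two facts from \cite{BKTW}. First, twin-width is unbounded on the class of all graphs. Second, bounded twin-width is preserved by first-order transductions. In particular, it is preserved if we colour the vertices with a bounded number of colours, redefine adjacency by a fixed first-order formula, and pass to an induced subgraph.

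\begin{theorem}\label{thm:fast}
Let $f(n)=o(n)$. Then $Y$ is contained in a minimal hereditary class $X$ of unbounded clique-width such that $\cwd_X(n)\ge f(n)$ for all sufficiently large $n$, and such that $X$ has unbounded twin-width.
\end{theorem}

\begin{proof}
We first show that, once the word $w_i$ has been defined, there is a positive integer $c_i$ with the following properties.
\begin{itemize}
\item[(a)] For every $n\ge c_i$ there is a graph $F$ such that $F(w_i)$ has at most $n$ vertices and clique-width at least $f(n)$.
\item[(b)] There is a graph $F$ with at most $c_i$ vertices such that $F(w_i)$ has twin-width at least $i$.
\end{itemize}

For (a), let $N=\lfloor n/(4|w_i|+7)\rfloor$ and take the graph $F$ on $N$ vertices given by Lemma~\ref{lem:random}. Then $F(w_i)$ has at most $N+2N(2|w_i|+3)\le n$ vertices. By Lemma~\ref{lem:lower}(1), its clique-width is at least $\delta N-1-t_i$. Since $i$ is fixed and $f(n)=o(n)$, this is at least $f(n)$ for all large $n$.

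For (b), colour the vertices of $F(w_i)$ by the letters they carry, and mark the original vertices of $F$. Removing the edges between vertices that carry adjacent letters recovers the subdivision of $F$. Two marked vertices are adjacent in $F$ exactly when their distance in this subdivision is $2|w_i|+4$. Thus one first-order transduction, depending only on $w_i$, recovers every graph $F$ from $F(w_i)$. It follows that the graphs $F(w_i)$ have unbounded twin-width, and (b) holds if $c_i$ is large enough.

Now put $m_j=1$ for all $j$, and define $r_j$ recursively. When $r_j$ is to be chosen, the words $w_i$ and the numbers $c_i$ with $i<j$ are already known. Let $r_j$ be the largest $i<j$ with $c_i\le j$, or $0$ if there is no such $i$. Every fixed $i$ satisfies these two conditions for all large $j$, and hence $r_j\to\infty$.

Let $j\ge c_0$ and $i=r_j$. Then $c_i\le j\le N_j$. Both (a) with $n=j$ and (b) provide graphs $F$ with at most $j$ vertices, so in both cases $F(w_i)\in\Ga$ by Lemma~\ref{lem:lower}(2). Therefore $\cwd_{\Ga}(j)\ge f(j)$, and $\Ga$ contains a graph of twin-width at least $r_j$. As this holds for all $j\ge c_0$, the class $X=\Ga$ is as required.
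\end{proof}

The classes in Theorems~\ref{thm:slow} and~\ref{thm:fast} are of the form $\Ga$. So they are minimal for linear clique-width too whenever $Y$ has bounded linear clique-width.

\subsection{Well-quasi-ordering}

A quasi-order is a \emph{well-quasi-order} (wqo) if in every infinite sequence some term is less than or equal to a later term. A hereditary class is \emph{labelled wqo} if, for every wqo set of labels, its vertex-labelled members are wqo under induced subgraph embeddings that send each label to a greater or equal one. We use Higman's lemma \cite{Higman}: the finite sequences over a wqo are wqo under domination by a subsequence. It implies that the disjoint unions of graphs from a labelled wqo class again form a labelled wqo class. We also use the standard fact that a finite product of wqos is a wqo.

The power graphs form a minimal class of unbounded clique-width that is wqo by induced subgraphs \cite{LRZ,DS}. The argument of \cite{LRZ} adapts to our classes as follows.

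\begin{theorem}\label{thm:wqo}
If $Y$ is hereditary and labelled wqo, then every class $\Ga$ is wqo by the induced subgraph relation.
\end{theorem}

\begin{proof}
Let $G_0,G_1,\ldots$ be graphs in $\Ga$, with $G_n=\Pa[S_n]$. Choose $i$ such that $G_0$ is an induced subgraph of $P(w_i)$, and fix $J$ suitable for $i$. We may assume that no $G_n$ with $n\ge1$ contains $P(w_i)$, since otherwise it contains $G_0$. By Lemma~\ref{lem:word}, every run of such an $S_n$ has at most one high vertex and fewer than $4|w_J|$ vertices.

The \emph{shape} of a run is the sequence that records, for each of its vertices, whether it carries no letter, a high letter, or a letter of $T_J$, and in the last case which one. Only finitely many shapes occur. For $n\ge1$, let $C_n$ be the subgraph of $B$ induced by the high letters carried by $S_n$. Label each $x\in V(C_n)$ by the vector that counts, shape by shape, the runs of $S_n$ whose high vertex carries $x$. Let $z_n$ be the vector that counts, shape by shape, the runs with no high vertex.

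These vectors are wqo in the coordinatewise order, and every component of $C_n$ belongs to $Y\cup\{K_2\}$. Hence there are $n<n'$ such that $z_n\le z_{n'}$ and there is an induced subgraph embedding $\varphi$ of $C_n$ into $C_{n'}$ sending each label to a greater or equal one. We can therefore map the runs of $S_n$ injectively to runs of $S_{n'}$ of the same shape, so that a run whose high vertex carries $x$ goes to a run whose high vertex carries $\varphi(x)$.

The resulting map on vertices preserves the presence and absence of path edges, since distinct runs are joined by none. It preserves the letters of $T_J$ and acts as $\varphi$ on high letters, so it also preserves the presence and absence of bonds. Thus $G_n$ is an induced subgraph of $G_{n'}$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

We can now put the results together and state the main theorem.

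\begin{theorem}\label{thm:main}
For every class $Y$ of graphs, the following are equivalent:
\begin{itemize}
\item[{\rm (1)}] $Y$ has bounded clique-width;
\item[{\rm (2)}] $Y$ is contained in $2^{\aleph_0}$ minimal hereditary classes of unbounded clique-width;
\item[{\rm (3)}] $Y$ is contained in at least two minimal hereditary classes of unbounded clique-width.
\end{itemize}
The same equivalence holds for linear clique-width. Moreover, a class of bounded linear clique-width is contained in $2^{\aleph_0}$ classes that are minimal for both parameters at once.
\end{theorem}

\begin{proof}
For both parameters, the implication from (1) to (2) follows from Theorem~\ref{thm:min} and Lemma~\ref{lem:many}, and so does the last sentence. The number cannot be larger, as there are only $2^{\aleph_0}$ classes of graphs. Clearly (2) implies (3). Finally, the intersection of two distinct minimal classes is a proper hereditary subclass of at least one of them. Hence it has bounded width, and (3) implies (1).
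\end{proof}

In particular, the proper hereditary subclasses of minimal classes are precisely the hereditary classes of bounded width. We record two further consequences.

\begin{cor}
There are $2^{\aleph_0}$ minimal hereditary classes of unbounded clique-width that are not minimal of unbounded linear clique-width.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the hereditary class of cographs, which has clique-width $2$ and unbounded linear clique-width \cite{GW}.
\end{proof}

\begin{cor}
There are $2^{\aleph_0}$ hereditary classes that are wqo by induced subgraphs and minimal of both unbounded clique-width and unbounded linear clique-width.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:min}, Lemma~\ref{lem:many} and Theorem~\ref{thm:wqo} with $Y=\{K_1\}$.
\end{proof}

Theorem~\ref{thm:fast} reaches every sublinear rate of growth. We have not been able to decide whether linear growth is possible.

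\begin{problem}
Does every minimal hereditary class $X$ of unbounded clique-width satisfy $\cwd_X(n)=o(n)$?
\end{problem}

The minimal classes in Theorem~\ref{thm:main} cannot in general be required to have finitely many minimal forbidden induced subgraphs. Indeed, if such a class contains all forests, then each of its forbidden graphs has a cycle, so it contains all graphs of girth at least $g$ for some $g\ge3$. The graphs of girth greater than $g$ then form a proper hereditary subclass, whose clique-width is unbounded by \eqref{eq:sub}. In view of the examples in \cite{ABLS}, we ask the following.

\begin{problem}
Which classes are contained in a minimal hereditary class of unbounded clique-width that has finitely many minimal forbidden induced subgraphs?
\end{problem}

Our last question concerns graphs whose vertices are coloured with two colours, ordered by colour-preserving induced subgraph embeddings. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} proved that every hereditary class of unbounded clique-width contains an infinite coloured antichain. It is conjectured in \cite{CFKLZ} (see also \cite{ABLS}) that a minimal class even contains a \emph{canonical} one. This is an infinite coloured antichain $A$ such that no hereditary subclass containing only finitely many members of $A$ has an infinite coloured antichain.

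We do not settle this conjecture, but Theorem~\ref{thm:main} gives a way to test it. If $A$ is canonical in $X$, and a hereditary class $Y\subseteq X$ has an infinite coloured antichain, then the members of $A$ in $Y$ form a canonical antichain in $Y$. Hence a negative answer to the following question would disprove the conjecture.

\begin{problem}
Does every hereditary class of bounded clique-width that contains an infinite coloured antichain contain a canonical one?
\end{problem}

\end{document}
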